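\documentclass{amsart}
\usepackage{amsmath, amssymb, latexsym}
\title{Extremal Betti numbers of Rips complexes in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\tilde{\beta}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
The second Betti number of the Vietoris-Rips complex of $n$ points in $\R^3$ is shown to be at most $n^{1+o(1)}$. The exponent is optimal, and the previously published bound was $o(n^2)$. It follows that the largest third Betti number is $n^{2+o(1)}$. A construction with second Betti number of order $n^{4/3}$ shows that the almost linear bound fails in $\R^4$.
\end{abstract}


\maketitle

\section{Introduction}
This paper concerns the number of holes in a Vietoris-Rips complex of points in space. For a finite set $S \subset \R^d$, the \textit{Rips complex} $R(S)$ has a face for every subset of $S$ whose points are pairwise at distance at most $1$. Let $\B_p$ be the $p$-th reduced Betti number over an arbitrary fixed field. Following Goff \cite{Goff}, put
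$$M_{p,d}(n) := \max\{\B_p(R(S)): S \subset \R^d,\ |S| \leq n\}.$$
Our aim is to find the growth exponents of $M_{2,3}(n)$ and $M_{3,3}(n)$. Rips complexes are a standard means of computing the homology of a point cloud, and $M_{2,3}(n)$ is the largest number of voids that such a computation can report at one scale for $n$ points in $\R^3$.

Goff proved that $M_{1,d}(n)$ and $M_{2,2}(n)$ are $O(n)$, that $M_{p,d}(n) = o(n^p)$ for $p \geq 2$, and that $M_{2,5}(n) = \Omega(n^{3/2})$. This places $M_{2,3}(n)$ between $\Omega(n)$ and $o(n^2)$. The latter bound is the one quoted in the recent papers \cite{EKK}, \cite{EP}, and we know of no published improvement. A linear bound does hold for classes that persist over a fixed interval of scales \cite{EKK}. For \v{C}ech complexes the extremal problem was solved by Edelsbrunner and Pach \cite{EP}, and there the largest second Betti number in $\R^3$ is $\Theta(n^2)$.

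We prove that
$$M_{2,3}(n) = n^{1+o(1)}, \qquad M_{3,3}(n) = n^{2+o(1)}, \qquad M_{2,4}(n) = \Omega(n^{4/3}).$$
Thus Rips complexes in $\R^3$ have far fewer voids than \v{C}ech complexes can have, and three is the last dimension in which their number is almost linear.

As in \cite{Goff}, we cut $S$ into small clusters and treat pairs and triples of clusters separately. Triples are handled by an inequality among the three edges of a triangle that is special to $\R^3$. Pairs lead to an incidence problem between points and unit balls. For problems of this kind, shallow cuttings give the exponent $4/3$; see Chan and Har-Peled \cite{CH}. We show instead that a certain ordered forest cannot occur. Gishboliner and Li \cite{GL} recently proved that an ordered bipartite graph avoiding a fixed ordered forest has at most $n^{1+o(1)}$ edges, settling a weakened form of a conjecture of Pach and Tardos \cite{PT}. We need a version of their theorem with geometric partitions in place of linear orders, and we prove it in full.

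Section \ref{prelim} reduces the problem to two and three clusters. Section \ref{three} treats three clusters, and Section \ref{two} treats two. In Section \ref{Hom2} we deduce the bound on $M_{2,3}(n)$ and give the construction in $\R^4$. Section \ref{Hom3} covers higher Betti numbers and records what remains open.

\section{Definitions and preliminaries}
\label{prelim}
Two points are \textit{adjacent}, and form an \textit{edge}, if their distance is at most $1$. The link $\lk(v)$ of a vertex of $R(S)$ is the Rips complex of its neighbors. We use two facts from \cite{Goff}, numbered as in the preprint of August 2009.

\begin{lemma}[{\cite[Lemma 3.1]{Goff}}]
\label{LinkLemma}
If $v \in S$, then $\B_p(R(S)) \leq \B_p(R(S-v)) + \B_{p-1}(\lk(v))$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.3]{Goff}}]
\label{BipartiteLemma}
Let $U$ and $V$ be disjoint sets of diameter at most $1$. If the bipartite graph of edges between them has $q$ components that contain an edge, then $\B_1(R(U \cup V)) = \max\{q-1,0\}$.
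\end{lemma}

Put $\eta := 1/100$, and let $\epsilon > 0$ be an absolute constant that is sufficiently small compared with $\eta$. The constants implied by $O(\epsilon)$ are absolute. A \textit{cluster} is a finite subset of $\R^3$ of diameter at most $\epsilon$. Different clusters are assumed to be disjoint.

The \textit{slack} of two points is $\sigma(u,v) := 1-|u-v|^2$, so they are adjacent exactly when $\sigma(u,v) \geq 0$. Expanding the squares gives
\begin{equation}
\label{Exchange}
\sigma(u,v)+\sigma(u',v') = \sigma(u,v')+\sigma(u',v)+2\ip{u'-u}{v'-v}.
\end{equation}

Call clusters $U,V$ a \textit{critical} pair if some, but not all, pairs in $U \times V$ are adjacent. Fix a base point in each cluster, and let $e_{UV}$ be the unit vector from that of $U$ toward that of $V$. For a critical pair we have $v-u = e_{UV}+O(\epsilon)$ for all $u \in U$, $v \in V$. Hence for $u,u' \in U$ and $v \in V$,
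\begin{equation}
\label{Linear}
\sigma(u',v)-\sigma(u,v) = 2\ip{u'-u}{e_{UV}} + O(\epsilon|u'-u|).
\end{equation}
Edges $uv$ and $u'v'$, with $u,u' \in U$ and $v,v' \in V$, are \textit{separated} if neither $uv'$ nor $u'v$ is an edge.

\begin{lemma}
\label{Separated}
If $uv$ and $u'v'$ are separated, then
$$0 \leq \sigma(u,v) < 2\ip{u'-u}{v'-v} \qquad \mbox{and} \qquad \ip{u'-u}{e_{UV}} = O(\epsilon|u'-u|).$$
\end{lemma}
\begin{proof}
The first claim follows from (\ref{Exchange}). For the second, the left side of (\ref{Linear}) is negative, and it becomes positive when $v$ is replaced by $v'$.
\end{proof}

Given three clusters $U,V,W$, a \textit{triangle} $uvw$ consists of pairwise adjacent points $u \in U$, $v \in V$, $w \in W$. Sharing an edge generates an equivalence relation on the triangles. Let $c(U,V,W)$ be the number of its classes.

\begin{lemma}
\label{Reduction}
If $S$ is partitioned into clusters, then
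$$\B_2(R(S)) \leq \sum_{\{U,V\}} \B_2(R(U \cup V)) + \sum_{\{U,V,W\}} c(U,V,W).$$
\end{lemma}
\begin{proof}
Filter the chain complex of $R(S)$ by the number of clusters that a face meets. The associated graded complex is a direct sum of complexes $C_I$, where $C_I$ is spanned by the faces that meet exactly the clusters in $I$. Therefore $\B_2(R(S)) \leq \sum_I \dim H_2(C_I)$.

If $|I| = 1$, then $C_I$ is the chain complex of a simplex. If $|I| \geq 4$, it has no $2$-chains. If $I = \{U,V\}$, it is the chain complex of $R(U \cup V)$ relative to two disjoint simplices, so $H_2(C_I) \cong H_2(R(U \cup V))$. If $I = \{U,V,W\}$, its $2$-chains are spanned by the triangles. The boundary in $C_I$ of a face $uu'vw$ is $\pm uvw \pm u'vw$, so one triangle from each class suffices to span $H_2(C_I)$.
\end{proof}

\section{Results on three clusters}
\label{three}

\begin{theorem}
\label{ThreeThm}
Three clusters with $n$ points in total satisfy $c(U,V,W) = O(n \log^9 n)$.
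\end{theorem}

The proof takes four lemmas. The first is a sampling argument in the manner of Clarkson and Shor \cite{CS}. A triangle is \textit{isolated} if it shares no edge with another triangle. Let $J(n)$ be the largest number of isolated triangles in three clusters with at most $n$ points in total.

\begin{lemma}
\label{Sampling}
We have $c(U,V,W) = O(J(n)\log^3 n)$.
\end{lemma}
\begin{proof}
For a triangle $T$, let $d_1,d_2,d_3$ be the numbers of triangles that contain its edges opposite to $U,V,W$ respectively. Give the points independent uniform labels in $[0,1]$. Each class contains a triangle whose sum of labels cannot be lowered by changing one vertex. A given $T$ has this property with probability $1/(d_1d_2d_3)$. Hence $c(U,V,W) \leq \sum_T 1/(d_1d_2d_3)$.

Fix powers of two $D_1,D_2,D_3$, and consider the triangles with $D_i \leq d_i < 2D_i$ for all $i$. Keep each point of the $i$-th cluster independently with probability $p_i := 1/(2D_i)$. Such a triangle survives and becomes isolated with probability
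$$\prod_i p_i(1-p_i)^{d_i-1} \geq \frac{1}{512\,d_1d_2d_3}.$$
So these triangles contribute at most $512J(n)$ to the sum. There are $O(\log^3 n)$ choices of $D_1,D_2,D_3$.
\end{proof}

It remains to bound the number of isolated triangles. If two of the clusters have no edge between them, there are none. If all pairs in $U \times V$ are adjacent, then each point of $W$ lies in at most one. We may thus assume that all three pairs of clusters are critical. The base points then form a triangle whose sides have length $1+O(\epsilon)$. Call its normal direction \textit{vertical}, and orient it. If $|\ip{d}{e}| \leq \eta|d|$ holds for the unit vectors $e$ along two of the sides, then $d$ is within $2^\circ$ of the vertical line.

Let $T = uvw$ and $T_1 = uv_1w_1$ be distinct isolated triangles. The edges $vw$ and $v_1w_1$ are separated. We call $v_1-v$ and $w_1-w$ the \textit{steps} from $T$ to $T_1$, and we put $\Pi(T,T_1) := |v_1-v||w_1-w| > 0$. By Lemma \ref{Separated},
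\begin{equation}
\label{Upper}
\sigma(v,w) \leq 2\Pi(T,T_1).
\end{equation}

Each step has one of four types. The step $v_1-v$ is \textit{outward} if $\ip{v_1-v}{e_{VU}} < -\eta|v_1-v|$ and \textit{inward} if $\ip{v_1-v}{e_{VU}} > \eta|v_1-v|$. In these two cases it is \textit{oblique}. Otherwise it is within $2^\circ$ of the vertical line, since it is also almost perpendicular to $e_{VW}$ by Lemma \ref{Separated}. We then call it \textit{vertical}, and it is either \textit{up} or \textit{down}. These definitions, and the lemmas below, apply with the clusters permuted in any way; the role of $U$ is played by the cluster of the shared vertex.

Reversing a step exchanges outward with inward and up with down. If both steps from $T$ to $T_1$ are vertical, they have the same type, because their inner product is positive. By (\ref{Linear}),
\begin{equation}
\label{Outward}
\sigma(u,v) \geq \eta|v_1-v| \quad \mbox{if } v_1-v \mbox{ is outward.}
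\end{equation}

The next lemma is a lower bound to set against (\ref{Upper}). It uses the fact that the vertical space is one-dimensional.

\begin{lemma}
\label{Lower}
Let $T = uvw$, $T_1 = uv_1w_1$, and $T_2 = u_2vw_2$ be distinct isolated triangles. If the steps $v_1-v$ and $u_2-u$ are both up or both down, then $\sigma(u,v) \geq |v_1-v||u_2-u|$. If one of them is outward, then $\sigma(u,v) \geq 9|v_1-v||u_2-u|$.
\end{lemma}
\begin{proof}
The second claim follows from (\ref{Outward}), since every step has length at most $\epsilon$.

For the first, we show that $u_2v_1$ is not an edge. Suppose that it is. Since $T_1$ and $T_2$ are isolated, $u_2w_1$ and $v_1w_2$ are not edges. Since $T$ is isolated, $uw_2$ and $vw_1$ are not edges. So $uw_1$ is separated from $u_2w_2$, and $v_1w_1$ is separated from $vw_2$. By Lemma \ref{Separated}, the vector $d := w_2-w_1$ is within $2^\circ$ of the vertical line and satisfies $\ip{u_2-u}{d} > 0 > \ip{v_1-v}{d}$. This is impossible for two vertical steps of the same type.

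Now (\ref{Exchange}) gives
$$\sigma(u,v) = \sigma(u,v_1)+\sigma(u_2,v)-\sigma(u_2,v_1)+2\ip{u_2-u}{v_1-v} \geq |u_2-u||v_1-v|. \qedhere$$
\end{proof}

For an ordered pair $(x,y)$ of vertices of a triangle, let $N(x,y) \geq 1$ be the number of points of the cluster of $x$ within distance $2\eta^{-2}\sigma(x,y)$ of $x$. A family of isolated triangles is \textit{uniform} if, for each of the six ordered pairs of clusters, $\lfloor \log_2 N(x,y) \rfloor$ is the same for all its members.

\begin{lemma}
\label{Scales}
Let $T = uvw$, $T_1 = uv_1w_1$, and $T_3 = u_3v_3w$ be distinct members of a uniform family. If $v_1-v$ is oblique, then $|v_1-v| \leq \eta|v_3-v|$. In particular, $v_1-v$ and $v_3-v$ are not both oblique.
\end{lemma}
\begin{proof}
Put $a := |v_1-v|$ and $b := |v_3-v|$. By (\ref{Upper}), both $\sigma(u,v)$ and $\sigma(u_3,v_3)$ are at most $2\epsilon b$. If $v_1-v$ is outward, the claim follows from (\ref{Outward}).

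Suppose that it is inward and that $a > \eta b$. The reversed step is outward, so $\sigma(u,v_1) \geq \eta a$. The ball that defines $N(v_1,u)$ therefore has radius at least $2a/\eta \geq a+4b/3$. The balls that define $N(v,u)$ and $N(v_3,u_3)$ have radius at most $b/3$, so they are disjoint and lie in the first ball. Thus $N(v_1,u) \geq N(v,u)+N(v_3,u_3)$, which contradicts uniformity.

For the last claim, exchange the roles of $U$ and $W$.
\end{proof}

Fix a uniform family. A sequence of its members through a common vertex is \textit{homogeneous} if the types of the two steps from the $i$-th term to the $j$-th are the same for all $i<j$. A member $T$ is \textit{central} at its vertex $u$ if it is an interior term of a homogeneous sequence through $u$ with the following property: if both steps of the sequence are vertical, then it has further terms $T',T''$ with $\Pi(T,T') > 8\Pi(T,T'')$.

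\begin{lemma}
\label{Central}
For each point $u$, only $O(1)$ members through $u$ fail to be central at $u$.
\end{lemma}
\begin{proof}
By Ramsey's theorem, it suffices to find a central term in any homogeneous sequence of length $11$. We may assume that both steps are vertical, so that the heights in $V$ and in $W$ are monotone along the sequence. Let $a_i,b_i$ be the absolute differences of these heights between terms $i$ and $i+1$. Choose $i$ to minimize $\mu := a_ib_i$. Of terms $i$ and $i+1$, let $T$ be an interior one and $T''$ the other. Then $\Pi(T,T'') \leq 2\mu$. Some end $T'$ of the sequence is at least five terms from $T$. Summing over the gaps between them, the Cauchy-Schwarz inequality gives $\Pi(T,T') \geq (\sum a_j)(\sum b_j) \geq 25\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThreeThm}]
The isolated triangles split into $O(\log^6 n)$ uniform families. By Lemmas \ref{Sampling} and \ref{Central}, it suffices to show that no member $T = uvw$ of a uniform family is central at all three of its vertices.

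Suppose that $T$ is. We choose triangles
$$T_1 = uv_1w_1, \qquad T_2 = u_2vw_2, \qquad T_3 = u_3v_3w$$
different from $T$ in the three sequences, and we write $\Pi_i := \Pi(T,T_i)$. Whether a given one of the six steps is oblique or vertical does not depend on these choices. Since $T$ is an interior term, the choice of $T_i$ lets us prescribe one of its two steps to be outward if it is oblique, and either up or down if it is vertical.

Let $\Sigma := \sigma(u,v)\sigma(v,w)\sigma(w,u)$. By (\ref{Upper}), every choice satisfies
\begin{equation}
\label{Product}
\Sigma \leq 8\Pi_1\Pi_2\Pi_3.
\end{equation}
Lemma \ref{Lower} bounds the three slacks from below in terms of the pairs of steps
$$(v_1-v,\ u_2-u), \qquad (w_2-w,\ v_3-v), \qquad (u_3-u,\ w_1-w).$$
The product of these six lengths is again $\Pi_1\Pi_2\Pi_3$.

\smallskip\noindent
\textbf{Case 1: all six steps are vertical.}
Choose $T_1$ and $T_1'$ with $\Pi_1 > 8\Pi(T,T_1')$. Choose $T_2$ and $T_3$ so that all six steps have the same type. Then $\Sigma \geq \Pi_1\Pi_2\Pi_3$, which contradicts (\ref{Product}) for $T_1',T_2,T_3$.

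\smallskip\noindent
\textbf{Case 2: some step is oblique.}
By symmetry, let it be $v_1-v$. Then $v_3-v$ is vertical by Lemma \ref{Scales}.

We claim that $w_1-w$ is vertical. If not, then $w_2-w$ is vertical, and we may choose $w_2-w$ and $v_3-v$ to be up. Lemma \ref{Lower}, inequality (\ref{Upper}), and Lemma \ref{Scales} then give the contradiction
$$|w_2-w||v_3-v| \leq \sigma(v,w) \leq 2|v_1-v||w_1-w| \leq 2\eta^2|v_3-v||w_2-w|.$$

Now choose $T_1$ so that $v_1-v$ is outward. Next choose $T_3$ so that $u_3-u$ is outward or has the type of $w_1-w$. Finally choose $T_2$ so that $w_2-w$ is outward or has the type of $v_3-v$. Lemma \ref{Lower} gives $\Sigma \geq 9\Pi_1\Pi_2\Pi_3$, which contradicts (\ref{Product}).
\end{proof}

\section{Results on two clusters}
\label{two}

\begin{theorem}
\label{TwoThm}
For each fixed $\delta > 0$, two clusters with $n$ points in total satisfy $\B_2(R(U \cup V)) = O(n^{1+\delta})$.
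\end{theorem}

For $E \subset U \times V$, write $E(u) := \{v: uv \in E\}$. A set $E$ of edges is \textit{private} if, for all distinct $u,u' \in U$, the point $u'$ is adjacent to at most one point of $E(u)$. The theorem will follow from a bound on the size of private sets. Three lemmas show that a large private set contains every ordered forest. A fourth helps us to exhibit a forest that cannot occur.

We begin in the plane. Disjoint sets $A_1,\ldots,A_m \subset \R^2$ form a \textit{chain} if there is a unit vector $e$, its \textit{direction}, such that $a'-a$ is within $15^\circ$ of $e$ whenever $a \in A_i$, $a' \in A_j$, and $i<j$.

\begin{lemma}
\label{Partition}
For every $m$ there exists $m'$ with the following property. For every $k \geq 2$ there exists $K$ such that each finite set $A \subset \R^2$ can be partitioned into at most $K$ classes, where
\begin{enumerate}
\item each class is a single point or has at most $|A|/k$ points, and
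\item any $m'$ classes include $m$ that, suitably ordered, form a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
By the weak net theorem of Alon, B\'ar\'any, F\"uredi, and Kleitman \cite{ABFK}, there is a set $N \subset \R^2$ of $O(k^2)$ points that meets every convex set containing more than $|A|/k$ points of $A$. Make each point of $A \cap N$ a class. To a point $a \notin N$ attach the quantities
$$\arg(a-p) \in \R/2\pi\mathbb{Z}, \qquad \phi_{p,q}(a) := \frac{|a-p|}{|a-p|+|q-p|} \qquad (p,q \in N,\ p \neq q).$$
Two points are \textit{close} if their corresponding quantities differ by at most $\eta$. Choose a maximal set of points of $A-N$, called \textit{leaders}, no two of which are close. Their number is bounded in terms of $k$. Form a class for each leader by assigning every other point of $A-N$ to a close leader. Such a class lies in an intersection of narrow sectors, one at each $p \in N$, with the apexes removed. This intersection is convex and misses $N$, which proves (1).

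Put $C := 1000$, and let $r$ be large in terms of $m$. Every sufficiently large planar set contains points $o,a_1,\ldots,a_r$ such that the distances $\rho_i := |a_i-o|$ satisfy $0 < \rho_{i+1} \leq \rho_i/C^4$ and the arguments of the $a_i-o$ differ by at most $\eta/2$. Indeed, a set of diameter $D$ has a subset of diameter at most $D/(4C^4)$ that holds a fixed fraction of its points, and it has a point at distance at least $D/4$ from that subset. Record this point, pass to the subset, and repeat. Take $o$ in the last subset, and apply the pigeonhole principle to the arguments.

Among $m'$ classes, at least half are points of $N$ or at least half have leaders. Apply the last paragraph to these points or leaders, and move the origin to $o$. In the first case the points $a_r,\ldots,a_1$ form a chain, so assume the second.

For each $i<r$ there is a point $p_i \in N$ with
$$\rho_{i+1}/C \leq |p_i| \leq C\rho_i.$$
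Otherwise every point of $N$ is \textit{inner}, of norm below $\rho_{i+1}/C$, or \textit{outer}, of norm above $C\rho_i$. In either case the arguments of $a_i-p$ and $a_{i+1}-p$ agree to within $\eta$. So do the two values of $\phi_{p,q}$. For outer $p$, the distances from $p$ to $a_i$ and $a_{i+1}$ have ratio within $3/C$ of $1$. For inner $p$, both values are within $3/C$ of $1$ if $q$ is inner, and within $3/C$ of $0$ if $q$ is outer. This would make two leaders close.

Let $a$ be in the class of $a_j$, where $4 \leq j \leq r-4$. Put $p := p_{j+1}$, $q := p_{j+3}$, and $q' := p_{j-2}$. Then $|q| \leq |p|/C^2$, $|p| \leq \rho_j/C^3$, and $|q'| \geq C^3\rho_j$.

We have $\phi_{p,q}(a_j) \geq 1-\eta$, so $\phi_{p,q}(a) \geq 1-2\eta$ and $|a-p| \geq 24|p|$. It follows that $|a| \geq |p| \geq \rho_{j+3}$. Comparing in turn the arguments of $a$, $a-p$, $a_j-p$, $a_j$, and $a_1$, we also see that the direction of $a$ is within $4^\circ$ of that of $a_1$. Similarly $\phi_{p,q'}(a_j) \leq \eta$, so $\phi_{p,q'}(a) \leq 2\eta$ and $|a| \leq |q'| \leq \rho_{j-3}$. Hence every seventh one of these classes, taken in decreasing order of $j$, forms a chain. The number $m'$ needed depends only on $m$.
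\end{proof}

From now on let $U,V$ be a critical pair. Choose the $z$-axis within $\epsilon$ of $e_{UV}$, so that projection along it is injective on $U$ and on $V$. Subsets of $U$, or of $V$, form a chain if their projections do.

Given $E \subset U \times V$ and chains $U_1,\ldots,U_m \subset U$ and $V_1,\ldots,V_m \subset V$, we define \textit{depth} recursively. Every point has depth $0$. A point of $U$ has depth $d+1$ if each $V_j$ contains an $E$-neighbor of it that has depth $d$, and symmetrically for points of $V$.

The next lemma is our version of the theorem of Gishboliner and Li \cite{GL}. Its proof uses the chain rule for mutual information and Pinsker's inequality; see \cite{CT}.

\begin{lemma}
\label{Depth}
Fix $m$, $D$, and $\delta > 0$, and let $n$ be sufficiently large. If $|U|,|V| \leq n$ and $|E| \geq n^{1+\delta}$, then there are chains of length $m$ for which every $U_i$ contains a point of depth $D$.
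\end{lemma}
\begin{proof}
Take $m'$ from Lemma \ref{Partition}. Choose $k$ with $(4m')^2 \leq k^{\delta/2}$, and let $K \geq 2$ be the corresponding bound. Put
$$c := \frac{1}{2\log_2 K}, \qquad \gamma := \frac{c}{10K}, \qquad L := \lceil \log_k n \rceil.$$
Apply Lemma \ref{Partition} to $U$, then to each class, and so on for $L$ rounds. This gives the points of $U$ distinct addresses in $\{1,\ldots,K\}^L$. Do the same for $V$.

Let $(X,Y)$ be a uniformly random element of $E$. Write $X_a$ for the $a$-th digit of $X$ and $X_{<a}$ for the earlier digits. Let $P_a$ be the conditional distribution of $X_a$ given $(Y,X_{<a})$, and put
$$A_a := \{i: P_a(i) \geq \gamma\}.$$
This set is a function of $(Y,X_{<a})$. Define $B_b$ in the same way from the distribution of $Y_b$ given $(X,Y_{<b})$.

Call a level $a$ \textit{rich} if $|A_a| \geq m'$ and \textit{light} if $X_a \notin A_a$. Each level is light with probability at most $K\gamma$. So with probability at least $9/10$, fewer than $cL$ levels are light. The number of elements of $E$ with at most $2cL$ levels that are rich or light is at most
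$$n \cdot 2^L \cdot K^{2cL} \cdot (m')^L = n(4m')^L \leq n^{1+\delta/2}.$$
To see this, specify $Y$, then the set of those levels, and then the digits of $X$ in order; at every other level there are fewer than $m'$ options. Hence with probability at least $9/10-o(1)$, at least $cL$ levels are rich. The same holds with $X$ and $Y$ exchanged. If $a$ and $b$ are chosen uniformly from $\{1,\ldots,L\}$, independently of each other and of $(X,Y)$, we conclude that
\begin{equation}
\label{Rich}
\Pr(|A_a| \geq m' \mbox{ and } |B_b| \geq m') \geq c^2/2.
\end{equation}

Put $Z_{ab} := (X_{<a},Y_{<b},A_a,B_b)$, and let $P_{ab}$ be the conditional distribution of $X_a$ given $(Y,Z_{ab})$. This is the same as conditioning on $(Y,X_{<a},B_b)$. The expected relative entropy of $P_{ab}$ with respect to $P_a$ is therefore $I(X_a;B_b \mid Y,X_{<a})$. For each $b$, measuring in bits,
$$\sum_{a=1}^L I(X_a;B_b \mid Y,X_{<a}) = I(X;B_b \mid Y) \leq H(B_b) \leq K.$$
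For random $a$ and $b$, Pinsker's inequality shows that the expectation of $\|P_{ab}-P_a\|_1$ is $O(\sqrt{K/L}) = o(1)$. Call $Y$ \textit{faithful} if $P_{ab}(i) \geq \gamma/2$ for all $i \in A_a$, and define faithfulness of $X$ symmetrically. Both are then faithful with probability $1-o(1)$.

By (\ref{Rich}), we can fix $a$, $b$, and a value of $Z_{ab}$ with $|A_a|,|B_b| \geq m'$ so that the conditional probability $\xi$ that $X$ or $Y$ is unfaithful is $o(1)$. We condition on these values from now on. Faithfulness of a point then depends only on that point. The digits in $A_a$ name at least $m'$ classes in the partition of the points with prefix $X_{<a}$. Choose a chain $U_1,\ldots,U_m$ among these classes, and likewise choose $V_1,\ldots,V_m$ using $B_b$.

Let $\xi_d$ be the larger of the probabilities that $X$ lacks depth $d$ and that $Y$ lacks depth $d$. If a faithful point $v \in V$ lacks depth $d+1$, then all its $E$-neighbors in some $U_i$ lack depth $d$. Given $Y = v$, the point $X$ thus lacks depth $d$ with probability at least $\gamma/2$. By symmetry, $\xi_{d+1} \leq \xi+2\xi_d/\gamma$. Since $\xi_0 = 0$, we get $\xi_{D+1} = o(1)$. So some point of $V$ has depth $D+1$, which proves the lemma.
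\end{proof}

An \textit{ordered forest} is a finite forest whose vertices are divided into linearly ordered \textit{rows} and linearly ordered \textit{columns}, so that each edge joins a row to a column. A \textit{copy} of it maps the rows to points of $U$ and the columns to points of $V$, subject to three conditions.
\begin{enumerate}
\item Edges of the forest are mapped to edges.
\item A row and a column in different components are mapped to nonadjacent points.
\item The images of the rows, in order, form a chain, and so do those of the columns.
\end{enumerate}

\begin{lemma}
\label{Forest}
Fix an ordered forest $F$ and $\delta > 0$, and let $n$ be sufficiently large. If $|U|,|V| \leq n$ and there is a private set $E$ with $|E| \geq n^{1+\delta}$, then $F$ has a copy.
\end{lemma}
\begin{proof}
Adding leaves if necessary, we may root every component at a row. Let $F$ have $f$ vertices, and apply Lemma \ref{Depth} with $m = f^3$ and $D = f$. Reserve $f^2$ consecutive sets of the appropriate chain for each vertex of $F$, respecting the two orders.

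Map each root to a point of depth $D$ in one of its sets. Suppose that the parent of a vertex has been mapped to a point of depth $d+1$. In each of the $f^2$ sets reserved for the vertex, fix an $E$-neighbor of that point with depth $d$. Map the vertex to one of these candidates uniformly at random. Conditions (1) and (3) then hold.

Consider a row and a column in different components. Condition on the image $u'$ of the row and on the image $u$ of the parent of the column. We have $u' \neq u$, and the candidates for the column lie in $E(u)$. At most one of them is adjacent to $u'$, so Condition (2) fails for this pair with probability at most $f^{-2}$. There are fewer than $f^2$ pairs.
\end{proof}

Given a copy of an ordered forest, we identify its vertices with their images. Choose perpendicular $x$- and $y$-axes in the plane of projection so that the positive $x$-axis is within $45^\circ$ of the direction of the chain of rows, and the positive $y$-axis is within $45^\circ$ of that of the chain of columns. For this, let the $x$-axis bisect the smaller angle between the line of the first direction and the line perpendicular to the second. Then $x$ increases along the rows and $y$ along the columns, in each case by at least half the distance between the projections.

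Plot a row $u$ at $(x(u),z(u))$ and a column $v$ at $(y(v),-z(v))$. An increasing sequence of rows, or of columns, is \textit{convex} if its plot lies on the graph of a strictly convex function.

\begin{lemma}
\label{Crossing}
Let $u^- < u < u^+$ be rows and $v^- < v < v^+$ be columns. If $u^-vu^+$ and $v^-uv^+$ are paths in different components of the forest, then both triples are convex.
\end{lemma}
\begin{proof}
Let $\bar{u}$ be the point of the segment $u^-u^+$ with $x(\bar{u}) = x(u)$, and write $d := \bar{u}-u = (0,d_y,d_z)$. We show that $d_z > 0$.

For all four choices of signs, the edges $uv^{\pm}$ and $u^{\pm}v$ are separated. Lemma \ref{Separated} gives $\ip{u^{\pm}-u}{v^{\pm}-v} < 0$, and so $\ip{d}{v^{\pm}-v} < 0$. It also gives $|z(v^{\pm})-z(v)| = O(\epsilon|v^{\pm}-v|)$, which is at most $|y(v^{\pm})-y(v)|$. The two differences $y(v^{\pm})-y(v)$ have opposite signs, so for one of them the product with $d_y$ is nonnegative. It follows that $|d_y| < |d_z|$.

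The unit ball about $v$ contains $\bar{u}$ but not $u$, so $\ip{d}{v-u} > 0$. Since $v-u = (0,0,1)+O(\epsilon)$, this forces $d_z > 0$. The proof for the columns is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TwoThm}]
We construct an ordered forest $F$ that has no copy. Begin with rows $u_1 < \cdots < u_7$, columns $v_1 < \cdots < v_7$, and the three paths
\begin{equation}
\label{Core}
v_3u_4v_1u_1v_7u_6v_5, \qquad u_3v_2u_7v_6u_5, \qquad u_2v_4.
\end{equation}
Insert two isolated rows between any two consecutive rows, and do the same for the columns. Call all vertices present so far \textit{main}.

Any three consecutive main rows $a<b<c$ lie in three different components. For each such triple, add rows $r<r'$ between $b$ and $c$, columns $t,t'$, and the paths $atr'$ and $rt'c$. Attach to each of $b,r,r'$ two new leaf columns, one before and one after both $t$ and $t'$. Make the corresponding additions for each triple of consecutive main columns. No two components are merged in this process. The result is $F$.

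Suppose that $F$ has a copy. Lemma \ref{Crossing} shows that $(a,b,r')$, $(a,r,r')$, and $(r,r',c)$ are convex. The last two triples place $r'$ below the chord $ac$, and the first then places $b$ below it. Hence the main rows form a convex sequence, and so do the main columns.

A \textit{second difference} on three rows is a weight function $\alpha$ with signs $+,-,+$ such that $\sum \alpha(u) = \sum \alpha(u)x(u) = 0$. Put $Q(\alpha) := \sum \alpha(u)z(u)$. Define second differences $\omega$ on three columns using $y$ in place of $x$, and put $Q(\omega) := -\sum \omega(v)z(v)$. Since $\sigma(u,v) = 1-|u|^2-|v|^2+2\ip{u}{v}$, only the product of the $z$-coordinates survives in the sum
\begin{equation}
\label{Mixed}
\sum_{u,v} \alpha(u)\omega(v)\sigma(u,v) = -2Q(\alpha)Q(\omega).
\end{equation}

Let $\alpha_0,\alpha_1,\alpha_2$ be the second differences on $(u_1,u_2,u_7)$, $(u_3,u_4,u_7)$, and $(u_5,u_6,u_7)$ that take the value $1$ at $u_7$. In the plot, $Q(\alpha_i)$ is the height of $u_7$ above the line through the other two rows. By convexity,
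$$0 < Q(\alpha_1),\ Q(\alpha_2) \leq Q(\alpha_0).$$

Let $\omega_0,\omega_1,\omega_2$ be second differences on $(v_1,v_4,v_7)$, $(v_1,v_2,v_3)$, and $(v_5,v_6,v_7)$, scaled so that $\omega_1(v_1) = \omega_0(v_1)$ and $\omega_2(v_7) = \omega_0(v_7)$. Let $h$ denote height above a line that supports the plot of the main columns at $v_4$. Then
$$Q(\omega_0) = \omega_0(v_1)h(v_1)+\omega_0(v_7)h(v_7).$$
As $h(v_2) \geq h(v_3) \geq 0$, the line through $v_2$ and $v_3$ lies on or above the supporting line at the abscissa of $v_1$. So $0 < Q(\omega_1) \leq \omega_0(v_1)h(v_1)$. Likewise $0 < Q(\omega_2) \leq \omega_0(v_7)h(v_7)$. Together these inequalities give
$$Q(\alpha_1)Q(\omega_1)+Q(\alpha_2)Q(\omega_2) \leq Q(\alpha_0)Q(\omega_0).$$

Put $\nu(u,v) := \alpha_0(u)\omega_0(v)-\alpha_1(u)\omega_1(v)-\alpha_2(u)\omega_2(v)$. By (\ref{Mixed}) and the last inequality, $\sum \nu(u,v)\sigma(u,v) \leq 0$. On the other hand, the terms at $(u_7,v_1)$ and $(u_7,v_7)$ cancel, and $\nu$ has the following signs.
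$$\begin{array}{c|ccccccc}
 & v_1 & v_2 & v_3 & v_4 & v_5 & v_6 & v_7 \\ \hline
u_1 & + & 0 & 0 & - & 0 & 0 & + \\
u_2 & - & 0 & 0 & + & 0 & 0 & - \\
u_3 & - & + & - & 0 & 0 & 0 & 0 \\
u_4 & + & - & + & 0 & 0 & 0 & 0 \\
u_5 & 0 & 0 & 0 & 0 & - & + & - \\
u_6 & 0 & 0 & 0 & 0 & + & - & + \\
u_7 & 0 & + & - & - & - & + & 0
\end{array}$$
The positive entries are the edges of (\ref{Core}), where $\sigma \geq 0$. Each negative entry joins two different components, so $\sigma < 0$ there. Thus $\sum \nu(u,v)\sigma(u,v) > 0$, a contradiction.

By Lemma \ref{Forest}, every private set has $O(\max\{|U|,|V|\}^{1+\delta})$ elements. This also holds when the pair is not critical, since a private set then has at most $\max\{|U|,|V|\}$ elements.

To finish, assume by symmetry that $|U| \geq |V|$. For $u \in U$, let $V_u$ be the set of its neighbors in $V$, so that $\lk(u) = R((U-u) \cup V_u)$. Consider the bipartite graph of edges between $U-u$ and $V_u$. Form $E(u)$ by choosing one point of $V_u$ from each component that contains an edge. The resulting set $E$ is private, so some $u$ has $|E(u)| = O(n^{\delta})$. For this $u$, Lemma \ref{BipartiteLemma} gives $\B_1(\lk(u)) = O(n^{\delta})$. Delete $u$ and repeat; the theorem follows from Lemma \ref{LinkLemma}.
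\end{proof}

\section{Results on second homology}
\label{Hom2}

We can now prove the main theorem.

\begin{theorem}
\label{M23}
For every $\delta > 0$ there is a constant $C_\delta$ such that
$$\lfloor n/6 \rfloor \leq M_{2,3}(n) \leq C_\delta n^{1+\delta}.$$
\end{theorem}
\begin{proof}
The Rips complex of a regular hexagon of side $0.55$ is the boundary of an octahedron. Distant copies of it give the lower bound.

For the upper bound, partition $S$ into clusters by a grid of cubes of diameter $\epsilon$. A pair or triple of clusters contributes to the bound of Lemma \ref{Reduction} only if every two of its clusters are joined by an edge. Each cluster lies in $O(1)$ such pairs and triples. By Theorems \ref{ThreeThm} and \ref{TwoThm}, each of these contributes $O(n^{\delta})$ times its number of points. The total is $O(n^{1+\delta})$.
\end{proof}

One more dimension changes the exponent.

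\begin{theorem}
\label{M24}
There is a constant $C > 0$ such that $M_{2,4}(n) \geq Cn^{4/3}$ for all sufficiently large $n$.
\end{theorem}

The construction encodes incidences between points and lines by squaring the equation of a line. This device is known for halfspaces in $\R^5$; see \cite{Erickson} and \cite{CH}. We realize it in $\R^4$ by using a term of fourth order in the distance, of the kind that occurs between the linked circles of \cite{EP}.

\begin{proof}
Fix $k$, and let $h > 0$ be small in terms of $k$. For integers $1 \leq s,t \leq k$, $1 \leq a \leq k^2$, and $|b| \leq k^2$, put
$$p := (hs,\ h^3sa/2,\ h^2a), \qquad q := (h^3tb/2,\ ht,\ -h^2b/2).$$
Define $u_{s,a} := (p,-\lambda)$ and $v_{t,b} := (q,1+\mu)$, where $\lambda$ and $\mu$ are the solutions near $0$ of
$$1-|p|^2-(1+\lambda)^2 = h^4(1/4-a^2/2), \qquad 1-|q|^2-(1+\mu)^2 = -h^4b^2/2.$$
Then $\lambda = -h^2s^2/2+O(h^4)$ and $\mu = -h^2t^2/2+O(h^4)$, with constants depending on $k$. Therefore
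\begin{align*}
\sigma(u_{s,a},v_{t,b}) &= h^4(1/4-a^2/2-b^2/2)+2\ip{p}{q}-2\lambda\mu \\
&= h^4\left(1/4-(st-a-b)^2/2\right)+O(h^6).
\end{align*}
Let $U$ and $V$ be the two sets of points, so that $|U|+|V| \leq 4k^3$. For small $h$, each has diameter less than $1$, and $u_{s,a}$ is adjacent to $v_{t,b}$ exactly when $st = a+b$. The bipartite graph $G$ of these edges has $k^4$ edges and no $4$-cycle.

It follows that $R(U \cup V) = \Delta \cup \Delta'$, where $\Delta$ consists of the faces with at most one vertex in $V$, and $\Delta'$ of those with at most one vertex in $U$. Each of these is a simplex with cones attached along faces, so neither has homology in positive degree. Their intersection is $G$. By the Mayer-Vietoris sequence, $\B_2(R(U \cup V)) = \B_1(G) \geq k^4-4k^3$. Take $k := \lfloor (n/4)^{1/3} \rfloor$.
\end{proof}

\section{Results on higher homology}
\label{Hom3}

Theorem \ref{M23} lowers the exponent in Goff's bound $o(n^p)$ by one in every higher degree.

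\begin{theorem}
For fixed $p \geq 2$ and $\delta > 0$, we have $M_{p,3}(n) = O(n^{p-1+\delta})$. In particular, $M_{3,3}(n) = n^{2+o(1)}$.
\end{theorem}
\begin{proof}
Links are Rips complexes, so deleting the points one at a time and applying Lemma \ref{LinkLemma} gives $M_{p,3}(n) \leq nM_{p-1,3}(n)$. The upper bound follows from Theorem \ref{M23} by induction on $p$. By \cite[Lemma 5.2]{Goff}, $M_{2k-1,d}(n) = \Omega(n^k)$ for all $k \geq 1$ and $d \geq 2$. The case $k = 2$ is the required lower bound.
\end{proof}

With Goff's linear bound on $M_{1,3}(n)$, the exponents of $M_{p,3}(n)$ for $p = 1,2,3$ are now known to be $1,1,2$. Our arguments do not decide whether $M_{2,3}(n) = O(n)$, and they do not determine the exponent of $M_{2,4}(n)$, or that of $M_{p,3}(n)$ for $p \geq 4$. We expect the last of these to be $\lceil p/2 \rceil$.

\end{document}
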